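\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\renewcommand{\baselinestretch}{1.15}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\PP}{\mathbf{P}}
\newtheorem{thm}{Theorem}

\begin{document}

\noindent{\Large\bfseries Majority Colourings by Random Recolouring}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\emph{Abstract.} We give a new proof that every digraph is majority 4-colourable, using one random recolouring step and one line of calculation. It has fewer parts than the original three-sentence proof, but is neither shorter nor more elementary. Unlike that proof, it extends with no further ideas to lists of $k$ colours, where it simplifies the known arguments.

\bigskip
\hrule

\section{Introduction}
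\label{Intro}

Digraphs here are finite and have no loops. In a vertex-coloured digraph, call a vertex \emph{bad} if it shares its colour with more than half of its out-neighbours. A colouring with no bad vertex is a \emph{majority colouring}. Answering a question of van der Zypen, Kreutzer, Oum, Seymour, van der Zypen and Wood~\cite{KOSZW} proved the theorem below. They order the vertices, build one greedy 2-colouring for the backward edges and another for the forward edges, and take the product. We instead give a bad vertex a random colour, and look at the vertex to which this happens most often.

\begin{thm}[\cite{KOSZW}]
\label{Four}
Every digraph is majority 4-colourable.
\end{thm}

\begin{proof}
Suppose that each 4-colouring $c$ has a bad vertex, and fix one, $b=b(c)$. Obtain $c'$ from $c$ by giving $b$ a uniformly random colour. Choose $c$ at random so that $c$ and $c'$ have the same distribution,\footnote{Every Markov chain on a finite set has a stationary distribution. Indeed, if $M$ is the transition matrix, $\mu$ is any distribution, and $\pi_N:=\frac1N(\mu+\mu M+\dots+\mu M^{N-1})$, then $\pi_NM-\pi_N=\frac1N(\mu M^N-\mu)\to0$. So any limit point $\pi$ of $(\pi_N)$ satisfies $\pi M=\pi$.} and let $v$ be a most likely value of $b$. For each out-neighbour $w$ of $v$, the events $c_v=c_w$ and $c'_v=c'_w$ are equally likely, and they coincide when $b\notin\{v,w\}$. Hence
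\begin{equation}
\label{Key}
\PP\big(b\in\{v,w\},\ c_v=c_w\big)
=\PP\big(b\in\{v,w\},\ c'_v=c'_w\big)
=\tfrac14\,\PP\big(b\in\{v,w\}\big)
\leq\tfrac12\,\PP(b=v).
\end{equation}
So, given that $b=v$, each out-neighbour of $v$ has colour $c_v$ with probability at most $\frac12$. But whenever $b=v$, more than half of them have colour $c_v$, a contradiction.
\end{proof}

This proof needs no vertex ordering, no partition of the edges and no product of colourings. On the other hand, it uses probability, and it is no shorter than the argument in~\cite{KOSZW}. For Theorem~\ref{Four} taken alone, we therefore do not claim to have found a strictly simpler proof.

The definite simplification is in the stronger forms of the theorem. The product argument does not apply to lists, and it spends $k^2$ colours to replace $\frac12$ by $\frac1k$. Overcoming these limitations has so far required different proofs, whereas \eqref{Key} uses only that a new colour matches a given one with probability at most $\frac14$. Section~\ref{Lists} makes this extension. Section~\ref{Steps} gives a finite version of the argument, which avoids stationary distributions and bounds the number of recolourings.

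The closest earlier work is as follows.

\begin{itemize}
\item Anholcer, Bosek and Grytczuk~\cite{ABG} extended Theorem~\ref{Four} to lists of size 4. They use induction on a stronger statement, in which every colour in every list carries a real-valued rank.

\item Gir\~ao, Kittipassorn and Popielarz~\cite{GKP} and Knox and \v{S}\'amal~\cite{KS} independently proved Theorem~\ref{List} below. As noted in~\cite{GKP}, the case of equal lists follows from a matrix partition lemma of Ball; see Alon~\cite{Alon}. Both papers first reduce to an irreducible matrix, by perturbation or by passing to strong components. They then weight the edges using a positive Perron--Frobenius eigenvector, and minimise the weight of the monochromatic edges, following Lov\'asz's argument for undirected graphs~\cite{Lovasz}. Our averaging over the colours of one vertex comes from these proofs. The existence of a stationary distribution is itself a weak form of the Perron--Frobenius theorem, but we need neither irreducibility nor positivity. The choice of $v$ takes the place of the weights.

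\item Repairing a violated constraint by resampling is the idea behind the algorithm of Moser and Tardos~\cite{MT}. Anastos, Cooley, Kang and Kwan~\cite{ACKK} used random recolouring processes to find majority 3-colourings of random digraphs. Bernshteyn, Hou, Shinko and Weilacher~\cite{BHSW} used one to properly colour Borel digraphs of bounded outdegree. Thus the recolouring idea is not new. What appears to be new is its analysis for an arbitrary digraph through the most frequently recoloured vertex.
\end{itemize}

\section{Lists and More Colours}
\label{Lists}

Fix an integer $k\geq2$, and give each vertex $v$ a list $L(v)$ of $k$ colours. An \emph{$L$-colouring} chooses the colour of each vertex from its list. Call $v$ \emph{$k$-bad} if it shares its colour with more than $\frac2k\deg^+(v)$ of its out-neighbours. Thus 4-bad means bad.

\begin{thm}[\cite{GKP,KS}]
\label{List}
For every digraph and every assignment $L$ of lists of size $k$, some $L$-colouring has no $k$-bad vertex.
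\end{thm}

\begin{proof}
Otherwise, fix a $k$-bad vertex $b=b(c)$ in each $L$-colouring $c$, and obtain $c'$ by giving $b$ a uniformly random colour from $L(b)$. Choose the distribution of $c$ and the vertex $v$ as in the proof of Theorem~\ref{Four}. A new colour matches any given colour with probability at most $\frac1k$. So for each out-neighbour $w$ of $v$,
\[
\PP\big(b\in\{v,w\},\ c_v=c_w\big)
=\PP\big(b\in\{v,w\},\ c'_v=c'_w\big)
\leq\tfrac1k\,\PP\big(b\in\{v,w\}\big)
\leq\tfrac2k\,\PP(b=v).
\]
Given that $b=v$, the expected number of out-neighbours of colour $c_v$ is therefore at most $\frac2k\deg^+(v)$. This is impossible, since $b$ is $k$-bad.
\end{proof}

For even $k$ the fraction $\frac2k$ cannot be lowered~\cite{KS}. Every $k$-colouring of a regular tournament on $k+1$ vertices has a monochromatic edge, and the tail of that edge has outdegree $\frac k2$.

\section{Number of Recolourings}
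\label{Steps}

Consider the following process. Colour the vertices independently and uniformly from their lists. While a $k$-bad vertex exists, select one and give it a uniformly random colour from its list. The selection may depend in any way on the past, and a step counts as a recolouring even if the old colour is drawn again.

The next result implies Theorems~\ref{Four} and~\ref{List}, and its proof uses neither of them.

\begin{thm}
\label{Time}
In an $n$-vertex digraph with maximum outdegree $\Delta$, each vertex is recoloured at most $\Delta$ times in expectation. In particular, the process stops with probability 1, after at most $\Delta n$ steps in expectation.
\end{thm}

\begin{proof}
Fix $N$, and run the process for at most $N$ steps. Let $v$ be a vertex whose expected number $r$ of recolourings is greatest, and let $d:=\deg^+(v)$. Let $X$ be the current number of out-neighbours sharing the colour of $v$. Initially, $X$ has expectation at most $\frac dk$.

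Consider one step, conditioned on the past and on the selected vertex. If $v$ is selected, then $X\geq\frac{2d+1}{k}$ before the step, since $kX$ is an integer greater than $2d$. After the step, $X$ has expectation at most $\frac dk$. So $X$ falls by at least $\frac{d+1}{k}$ in expectation. If an out-neighbour of $v$ is selected, then $X$ rises by at most $\frac1k$ in expectation. Any other step leaves $X$ unchanged.

Each of the $d$ out-neighbours is selected at most $r$ times in expectation, and the final value of $X$ is non-negative. Summing over the steps gives
\[
0\leq\frac dk-r\cdot\frac{d+1}{k}+dr\cdot\frac1k=\frac{d-r}{k}.
\]
Thus $r\leq d\leq\Delta$ for every $N$. Letting $N\to\infty$ completes the proof.
\end{proof}

The random choice cannot be replaced by cycling through the colours. Colour a directed 5-cycle $0,0,3,2,1$ in order, so that only the first vertex is bad. Adding 1 modulo 4 to its colour gives $1,0,3,2,1$. Read from the last vertex, this is the original pattern plus 1, so the cyclic rule never stops.

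\section{Open Problems}

It was conjectured in~\cite{KOSZW} that three colours suffice in Theorem~\ref{Four}. To our knowledge this remains open; see~\cite{BM} for a recent account. The proofs above suggest two questions.

\begin{enumerate}
\item Can every 3-colouring of a digraph be turned into a majority 3-colouring by changing the colour of one bad vertex at a time? This would imply the conjecture. With three colours our argument gives only $\frac23$ in place of $\frac12$. It discards the contribution of $b=w$ to the left side of \eqref{Key}, and a careful choice of $b(c)$ might recover some of this loss.

\item Does Theorem~\ref{Time} hold with $\Delta$ replaced by a constant depending only on $k$?
\end{enumerate}

\end{document}
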